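\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\rd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\kk}{\bar{k}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{A short proof of local well-posedness for\\
the Landau-Lifshitz equation with helicity term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shimizu's well-posedness theorems for the planar
Landau-Lifshitz equation with helicity term. The proof works in $\kk+H^s$ for
every real $s>2$ and in every homotopy class, so the zero-homotopic assumption
of the original result is removed. Existence, the blow-up criterion and
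continuous dependence are all derived from one inequality for the difference of
two sphere-valued maps. Uniqueness in $L^\infty_tH^2$ follows from a pointwise
version of the same computation. No frames, gauges or parallel transport are used.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{LL}
\left\{
\begin{aligned}
\rd_t u&=u\times(-\Delta u+b\,\nabla\times u),\\
u(x,0)&=u_0(x)
\end{aligned}
\right.
\end{equation}
for a map $u(x,t)$, $x\in\R^2$, with values in the unit sphere
$\bbs^2\subset\R^3$. Here $b\in\R$ is fixed, and
$\nabla\times u={}^t(\rd_2u_3,\,-\rd_1u_3,\,\rd_1u_2-\rd_2u_1)$ is the
\textit{helicity term}, which models the Dzyaloshinskii-Moriya interaction in
chiral magnets. We work in the classes
\[
\kk+H^s:=\{u:\R^2\to\bbs^2\ :\ u-\kk\in H^s\},\qquad \kk={}^t(0,0,1).
\]
If $|u|=1$, then $u\times(\nabla\times u)=-u_1\rd_1u-u_2\rd_2u$. Hence
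\eqref{LL} reads
\begin{equation}\label{F}
\rd_tu=F(u),\qquad F(u):=-\rd_j(u\times\rd_ju)-b\,u_j\rd_ju ,
\end{equation}
with summation over $j=1,2$. Solutions are understood in the sense of
distributions. A solution in $L^\infty_t(\kk+H^2)$ has
$\rd_tu\in L^\infty_tL^2$, so its initial value is well defined.

\bigskip
For $b=0$, the case of Schr\"odinger maps, the large data local theory in
Sobolev spaces of integer order goes back to \cite{SSB,DW,M}. De Laire and
Gravejat \cite{dLG} treat the anisotropic equation and estimate differences of
solutions directly in $\R^3$, again at integer order. On the torus, Tu and Zhou
\cite{TZ} have recently reached fractional exponents below the range of the
energy method, by Littlewood-Paley theory and space-time estimates. Flows with a
divergence-free transport term are studied in \cite{CWW,K}.

The local well-posedness of \eqref{LL} is due to Shimizu \cite{Sh}. He proved it
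for integers $s\ge3$, and for real $s>2$ when $u_0$ is homotopic to a constant.
His proof combines a hyperbolic regularization, parallel transport between two
solutions, the Coulomb gauge, magnetic Sobolev spaces and the Bona-Smith
argument. The topological assumption is needed to construct the frame. Our
purpose is to prove the following two theorems without any of these tools.

\begin{thm}\label{T1}
(i) (Existence) Let $s>2$ be real. There is a non-increasing function
$T_s:(0,\infty)\to(0,\infty)$ with the following property. If $u_0\in\kk+H^s$
and $\|u_0-\kk\|_{H^s}\le M$, then \eqref{LL} has a solution
$u\in L^\infty([0,T_s(M)];\kk+H^s)$, and
\[
\|u(t)-\kk\|_{H^s}\le2\|u_0-\kk\|_{H^s}\qquad\text{for }0\le t\le T_s(M).
\]
(ii) (Uniqueness) Let $I$ be an interval containing $0$. Two solutions in
$L^\infty(I;\kk+H^2)$ with the same initial value coincide.
\end{thm}

\begin{thm}\label{T2}
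Let $s>2$ be real and let $u_0\in\kk+H^s$.\\
(a) (Regularity) The solution in Theorem \ref{T1} (i) belongs to
$C([0,T_s(M)];\kk+H^s)$. It therefore extends to a unique maximal solution
$u\in C([0,T_{\max});\kk+H^s)$.\\
(b) (Blow-up criterion) If $T_{\max}<\infty$, then for every $\ep_0>0$
\[
\lim_{t\uparrow T_{\max}}\|u(t)-\kk\|_{H^{2+\ep_0}}=\infty .
\]
(c) (Difference bound) If $u_0,v_0\in\kk+H^s$ satisfy
$\|u_0-\kk\|_{H^s},\|v_0-\kk\|_{H^s}\le M$, then the corresponding solutions
satisfy
\[
\|u-v\|_{L^\infty([0,T_s(M)];H^{s-1})}\le C(M,s)\|u_0-v_0\|_{H^{s-1}}.
\]
(d) (Continuity) Let $\{u_0^{(n)}\}$ be bounded in $\kk+H^s$, and suppose that
$u_0^{(n)}-u_0\to0$ in $H^\sigma$ for some $\sigma\in[0,s]$. Let $T<T_{\max}$.
Then for large $n$ the maximal solution $u^{(n)}$ with data $u_0^{(n)}$ is
defined on $[0,T]$, and $u^{(n)}-u\to0$ in $C([0,T];H^\sigma)$.
\end{thm}

\begin{rmk}
(i) These statements contain Theorems 1.1 and 1.2 of \cite{Sh}. The two
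continuity assertions there are the cases $\sigma<s$ and $\sigma=s$ of (d). No
condition is imposed here on the homotopy class.\\
(ii) Our estimates are insensitive to the sign of $F$, so they also apply to
negative times.
\end{rmk}

Let us describe the proof. Its core is the inequality
\begin{equation}\label{core}
\big|(F(u)-F(v),u-v)_{H^{s-1}}\big|\le C\|u-v\|_{H^{s-1}}^2
\end{equation}
for $u,v$ in a bounded subset of $\kk+H^s$. It expresses two facts about the
inner product of $H^{s-1}$. Normal and tangent fields along $u$ are orthogonal
up to a commutator, which gains one derivative. The rotation
$f\mapsto u\times f$ of tangent fields is an isometry up to a double commutator,
which gains two. Since $s-1>1$, both commutators can be estimated by taking
absolute values on the Fourier side.

The difference bound is immediate from \eqref{core}, and taking for $v$ a
translate of $u$ gives the a priori bound in $H^s$. Moreover, the proof of
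\eqref{core} is uniform over a family of equivalent norms on $H^{s-1}$. The
blow-up criterion and the continuity of the flow then follow just by choosing the
norm. We never need to regularize the data or to join two solutions by a path.

Several ingredients are borrowed. The transport form \eqref{F} of the helicity
term and its skew-adjoint structure are used in \cite{Sh}. Writing the normal
part of a fractional derivative as a commutator is familiar from half-harmonic
and half-wave maps \cite{DR,ERS}, and it appears for Schr\"odinger maps in
\cite{TZ}. Our commutator bounds are elementary relatives of those in \cite{KP}.
Fourth order parabolic regularization is used for related flows in \cite{C,SY}.
The last step of the uniqueness proof is Yudovich's argument \cite{Y}, as in
\cite{Sh2,Sh}. The use of frequency weights to prove continuity of a flow follows
\cite{KT} and \cite[Section 10]{CCT}. What we add is the identity \eqref{id}, the
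resulting direct proof of \eqref{core}, and its counterpart \eqref{H1} at the
$H^2$ level.

\bigskip
Section \ref{S2} proves the main inequality. Sections \ref{S3} and \ref{S4}
prove parts (i) and (ii) of Theorem \ref{T1}, and Section \ref{S5} proves
Theorem \ref{T2}.

\bigskip
We close the introduction with some notation. Repeated indices $i,j$ are summed
over $\{1,2\}$, and repeated indices $\alpha,\beta$ over $\{1,2,3\}$. We put
$\jb{\xi}=(1+|\xi|^2)^{1/2}$, write $p(D)$ for the Fourier multiplier with symbol
$p$, and set $\|f\|_{H^s}=\|\jb{D}^sf\|_{L^2}$. All constants and existence times
may depend on $b$. We shall use the standard fact that if
$q\in L^\infty_tH^{\sigma+1}$ and $\rd_tq\in L^\infty_tH^{\sigma-1}$, then
$\|q\|_{H^\sigma}^2$ is Lipschitz in $t$, with derivative
$2(\rd_tq,q)_{H^\sigma}$ almost everywhere.

\section{A priori estimate}\label{S2}

Fix $2<r\le s$. For parameters $R,K,L\ge1$ we define the weight
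\begin{equation}\label{w}
w(\xi):=\jb{\xi}^{r-1}\,\jb{\xi/R}^{s-r}\,\frac{\jb{\xi/L}}{\jb{\xi/(KL)}},
\end{equation}
and we set $a:=w^2$, $A:=a(D)$ and
\[
(f,g):=\int_{\R^2}f\cdot Ag\,dx,\qquad
\|f\|_m:=\|\jb{D}^mw(D)f\|_{L^2},\qquad \|f\|:=\|f\|_0 .
\]
Integrals involving $A$ are understood as dualities. The norm $\|\cdot\|_m$ is
equivalent to that of $H^{s-1+m}$, and equal to it when $R=K=1$. Other values of
the parameters are needed only in Section \ref{S5}. We write $X\lesssim Y$ if
$X\le CY$, where $C$ depends only on $r,s,b$ and on the number $M$ in the
statement at hand. \textit{In particular, $C$ is independent of $R,K,L$.}

The main inequality reads as follows.

\begin{prop}\label{key}
Let $u,v\in\kk+H^s$ satisfy $\|u-\kk\|_1,\|v-\kk\|_1\le M$. Then
\begin{equation}\label{k1}
|(F(u)-F(v),u-v)|\lesssim\|u-v\|^2 .
\end{equation}
If in addition $u\in\kk+H^{s+2}$, then
\begin{equation}\label{k2}
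|(F(u),(1-\Delta)(u-\kk))|\lesssim\|u-\kk\|_1^2 .
\end{equation}
\end{prop}

We need two lemmas. The first contains the harmonic analysis.

\begin{lem}\label{L1}
For real functions $f,g\in H^{s-1}$ and $\varphi,\psi\in\R+H^s$, we have
\begin{align}
\|fg\|_m&\lesssim\|f\|\,\|g\|_m\qquad(m=0,-1),\label{prod}\\
\Big|\int g\,[A,\varphi]f\,dx\Big|
&\lesssim\|\nabla\varphi\|\,\|f\|_{-1}\|g\|,\label{com1}\\
\Big|\int g\,[[A,\varphi],\psi]f\,dx\Big|
&\lesssim\|\nabla\varphi\|\,\|\nabla\psi\|\,\|f\|_{-1}\|g\|_{-1}.\label{com2}
\end{align}
\end{lem}

\begin{proof}
We regard $w$ and $a$ also as functions of $|\xi|$. For $l=1,2$ we have
$|\nabla^l\log\jb{\xi/\mu}|\lesssim\jb{\xi}^{-l}$ uniformly in $\mu\ge1$, and
hence $|\nabla^l\log a|\lesssim\jb{\xi}^{-l}$. This gives $a(3N)\lesssim a(N)$
and $|\nabla^la|\lesssim\jb{\xi}^{-l}a$. Moreover $w/\jb{\xi}^{r-1}$ is
non-decreasing in $|\xi|$ and at least $1$. Thus $\jb{\xi}^{-l}a$ is
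non-decreasing for $l\le2$, and
\begin{equation}\label{symb}
\sup_{|\xi|\le3N}|\nabla^la(\xi)|\lesssim\jb{N}^{-l}a(N)\qquad(l=0,1,2,\ N\ge0).
\end{equation}

Let $n\in\{3,4\}$, $\xi_1+\dots+\xi_n=0$ and $N:=\max_\nu|\xi_\nu|$. The two
largest of the $|\xi_\nu|$ are at least $N/3$, so
$a(N)\lesssim\sum_{\mu<\nu}w(\xi_\mu)w(\xi_\nu)$. It follows that
\begin{equation}\label{multi}
\int_{\xi_1+\dots+\xi_n=0}a(N)\prod_{\nu=1}^n|\widehat{f_\nu}(\xi_\nu)|
\lesssim\prod_{\nu=1}^n\|f_\nu\| .
\end{equation}
Indeed, we put the two weighted factors in $L^2$ and the others in $L^1$, and use
$\|\widehat f\|_{L^1}\lesssim\|f\|_{H^{r-1}}\le\|f\|$, which holds since $r-1>1$.

Constants commute with $A$, so by density we may assume that all functions are
Schwartz. For \eqref{prod}, by duality we have to bound $(fg,\jb{D}^mh)$ for
$\|h\|=1$. The symbol of this trilinear form is
$\jb{\xi_3}^ma(\xi_3)\le\jb{N}^ma(N)$, where $\xi_3$ is the frequency of $h$.
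Next let $\xi,\eta,\zeta$ be the frequencies of $f,\varphi,\psi$. By the mean
value theorem and \eqref{symb}, the symbols of the forms in \eqref{com1} and
\eqref{com2} satisfy
\begin{align*}
|a(\xi+\eta)-a(\xi)|&\lesssim|\eta|\,\jb{N}^{-1}a(N),\\
|a(\xi+\eta+\zeta)-a(\xi+\eta)-a(\xi+\zeta)+a(\xi)|
&\lesssim|\eta|\,|\zeta|\,\jb{N}^{-2}a(N).
\end{align*}
Since $\jb{N}^{-1}\le\jb{\xi_\nu}^{-1}$ for every $\nu$, all three estimates
follow from \eqref{multi}.
\end{proof}

By \eqref{prod}, if $\|u-\kk\|_1\le M$, then multiplication by a component of $u$
is bounded for $\|\cdot\|$ and $\|\cdot\|_{-1}$. We use this without further
mention. The second lemma contains the geometry.

\begin{lem}\label{L2}
Let $u\in\kk+H^s$ satisfy $\|u-\kk\|_1\le M$. For $f\in H^{s-1}(\R^2;\R^3)$ put
$|f|_u:=\|f\|_{-1}+\|u\cdot f\|$. Then, for every scalar $\varphi\in H^{s-1}$,
\begin{align}
|(\varphi u,f)|&\lesssim\|\varphi\|\,|f|_u,\label{nor}\\
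|(u\times f,f)|&\lesssim|f|_u^2.\label{rot}
\end{align}
\end{lem}

\begin{proof}
The first estimate follows from \eqref{com1} and the identity
\[
(\varphi u,f)=(\varphi,u\cdot f)-\int\varphi\,[A,u_\alpha]f_\alpha\,dx .
\]
For the second, let $g:=u\times f$ and
\[
B_{\alpha\beta}:=[[A,u_\alpha],u_\beta]
=Au_\alpha u_\beta-u_\alpha Au_\beta-u_\beta Au_\alpha+u_\alpha u_\beta A .
\]
Since $|u|=1$ and $u\cdot g=0$, we have
\begin{align*}
(u_\alpha f_\beta,u_\alpha g_\beta)
&=(f,g)-\frac12\int f_\beta B_{\alpha\alpha}g_\beta\,dx,\\
(u_\alpha f_\beta,u_\beta g_\alpha)
&=((u\cdot f)u,g)-\int f_\beta B_{\alpha\beta}g_\alpha\,dx .
\end{align*}
We subtract the second line from the first. By Lagrange's identity, the left side
becomes $(u\times f,u\times g)$. This equals $(g,(u\cdot f)u)-(g,f)$, because
$u\times g=(u\cdot f)u-f$. Solving for $(f,g)$, we obtain
\begin{equation}\label{id}
(f,g)=((u\cdot f)u,g)+\frac14\int f_\beta B_{\alpha\alpha}g_\beta\,dx
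-\frac12\int f_\beta B_{\alpha\beta}g_\alpha\,dx .
\end{equation}
As $|g|_u=\|g\|_{-1}\lesssim\|f\|_{-1}$, the estimate \eqref{rot} follows from
\eqref{nor} and \eqref{com2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $q:=u-v$ and $g^j:=q\times\rd_jv$, so that $\|g^j\|\lesssim\|q\|$. By
\eqref{F},
\begin{equation}\label{four}
(F(u)-F(v),q)=(u\times\rd_jq,\rd_jq)+(g^j,\rd_jq)-b(u_j\rd_jq,q)-b(q_j\rd_jv,q).
\end{equation}
The constraints $|u|=|v|=1$ give
\[
u\cdot q=\tfrac12|q|^2,\qquad u\cdot\rd_jq=-u\cdot\rd_jv=-q\cdot\rd_jv .
\]
In particular $|\rd_jq|_u\lesssim\|q\|$, and the first term on the right of
\eqref{four} is $O(\|q\|^2)$ by \eqref{rot}.

For the second term we write $g^j=(u\cdot g^j)u-u\times(u\times g^j)$ and note
that
\[
u\times g^j=(u\cdot\rd_jv)\,q-(u\cdot q)\,\rd_jv
=(q\cdot\rd_jv)\,q-\tfrac12|q|^2\rd_jv
\]
is quadratic in $q$. Using \eqref{nor} for the normal part and \eqref{prod} for
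the tangential part, we get
\[
|(g^j,\rd_jq)|\lesssim\|q\|^2+\|q\|^2\|\nabla q\|\lesssim\|q\|^2,
\]
since $\|\nabla q\|\le2M$. For the third term, integration by parts gives
\[
2(u_j\rd_jq,q)=\int q\cdot[A,u_j]\rd_jq\,dx-((\rd_ju_j)q,q),
\]
which is $O(\|q\|^2)$ by \eqref{com1} and \eqref{prod}. The fourth term is
$O(\|q\|^2)$ by \eqref{prod}. This proves \eqref{k1}.

Taking $v=\kk$ in \eqref{k1} gives $|(F(u),u-\kk)|\lesssim\|u-\kk\|^2$. Next take
$v=u(\cdot+he_j)$, divide \eqref{k1} by $h^2$, let $h\to0$ and sum over $j$. Since
$F$ commutes with translations, we get
$|(\rd_jF(u),\rd_ju)|\lesssim\|\nabla u\|^2$. These two bounds add up to
\eqref{k2}.
\end{proof}

\section{Existence of weak solutions}\label{S3}

We prove the existence statement for all the weights \eqref{w} at once.

\begin{prop}\label{ex}
For $M>0$ there is $T=T(M,r,s)>0$, non-increasing in $M$ and independent of
$R,K,L$, with the following property. If $u_0\in\kk+H^s$ and
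$\|u_0-\kk\|_1\le M$, then \eqref{LL} has a solution $u\in C([0,T];\kk+H^{s-1})$
such that $\|u(t)-\kk\|_1\le2\|u_0-\kk\|_1$ for all $t\in[0,T]$.
\end{prop}

Theorem \ref{T1} (i) is the case $r=s$, $K=1$. To leave room for Section
\ref{S5}, we define $T_s(M):=T(2M,s,s)$.

\begin{proof}
\textit{Step 1.} For $0<\ep\le1$ we solve, for an $\R^3$-valued unknown, the
semilinear parabolic problem
\begin{equation}\label{reg}
\rd_tu+\ep\Delta^2u=u\times(-\Delta u+b\nabla\times u)+\ep\lambda(u)u,
\qquad u(0)=u_0,
\end{equation}
where
\[
\lambda(u):=u\cdot\Delta^2u-\tfrac12\Delta^2|u|^2
=-|\Delta u|^2-2|\nabla^2u|^2-4\,\rd_ju\cdot\rd_j\Delta u .
\]
We recall the classical product law in $\R^2$ (see \cite[Chapter 4]{RS}):
multiplication is bounded from $H^{s_1}\times H^{s_2}$ to $H^{s_0}$ if
$s_1+s_2>0$, $s_0\le\min\{s_1,s_2\}$ and $s_0<s_1+s_2-1$. For any $m>2$ it
applies with $s_0=m-3$ to the pairs $(m-2,m-2)$, $(m-1,m-3)$ and $(m,m-3)$. Hence
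the right side of \eqref{reg}, as a function of $z:=u-\kk$, maps $H^m$ to
$H^{m-3}$ and is Lipschitz on bounded sets. We also have
\[
\|e^{-\ep t\Delta^2}f\|_{H^{\sigma+\theta}}
\le C_\ep(1+t^{-\theta/4})\|f\|_{H^\sigma}\qquad(\sigma\in\R,\ 0\le\theta<4).
\]
With $\theta=3$, the contraction principle for the Duhamel formula gives a
maximal solution $z\in C([0,T^\ep);H^s)$, which is unbounded in $H^s$ if
$T^\ep<\infty$. With $\theta=7/2$, the Duhamel formula gains half a derivative at
positive times. By iteration, $z\in C^1((0,T^\ep);H^m)$ for all $m$.

By the definition of $\lambda$, the function $\rho:=|u|^2-1\in C([0,T^\ep);H^s)$
solves
\[
\rd_t\rho+\ep\Delta^2\rho=2\ep\lambda(u)\rho,\qquad\rho(0)=0 .
\]
On compact subintervals of $[0,T^\ep)$, the same estimates give
$\|\rho(t)\|_{H^s}\le C\int_0^t(t-\tau)^{-3/4}\|\rho(\tau)\|_{H^s}d\tau$, so that
$\rho=0$. Thus $u$ is sphere-valued, and \eqref{reg} becomes
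\[
\rd_tz=F(u)+\ep E,\qquad E:=-\Delta^2z+\lambda(u)u .
\]

\textit{Step 2.} We derive bounds independent of $\ep$. As long as
$\|z\|_1\le2M$, \eqref{prod} gives
\[
\|\lambda(u)u\|_{-1}
\lesssim\|\nabla^2z\|\,\|\nabla^2z\|_{-1}+\|\nabla z\|\,\|\nabla^3z\|_{-1}
\lesssim\|z\|_2\le\|z\|_1^{1/2}\|z\|_3^{1/2}.
\]
Hence $\|E\|_{-1}\lesssim\|z\|_3$. Since
$\|z\|_3^2\le2\|\Delta z\|_1^2+2\|z\|_1^2$, Young's inequality also gives
\[
(E,(1-\Delta)z)\le-\|\Delta z\|_1^2+C\|z\|_1^{1/2}\|z\|_3^{3/2}
\le-\tfrac14\|z\|_3^2+C\|z\|_1^2 .
\]
Together with \eqref{k2}, this yields
\[
\frac{d}{dt}\|z\|_1^2+\frac\ep2\|z\|_3^2\le C_*\|z\|_1^2,
\]
where $C_*=C_*(M,r,s)\ge1$ may be taken non-decreasing in $M$. Let $T:=1/C_*$.
Since $e<4$, Gronwall's inequality and a continuity argument show that
\begin{equation}\label{unif}
\|z(t)\|_1^2+\frac\ep2\int_0^t\|z\|_3^2\,d\tau\le e\,\|u_0-\kk\|_1^2
\end{equation}
for $t\in[0,T]\cap[0,T^\ep)$. As $\|\cdot\|_1$ is equivalent to the $H^s$ norm,
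we conclude that $T^\ep>T$. By the Cauchy-Schwarz inequality we also get
$\int_0^T\|\ep E\|_{-1}\,dt\lesssim\sqrt\ep$.

\textit{Step 3.} We now display the dependence on $\ep$, and put
$q:=u^\ep-u^\delta$. By \eqref{k1} and $\|q\|_1\le4M$,
\[
\frac{d}{dt}\|q\|^2\lesssim\|q\|^2+\|\ep E^\ep\|_{-1}+\|\delta E^\delta\|_{-1}.
\]
Therefore $\sup_{[0,T]}\|q\|^2\lesssim\sqrt\ep+\sqrt\delta$, and $u^\ep$
converges in $C([0,T];\kk+H^{s-1})$ to a map $u$ as $\ep\to0$. In particular
$u^\ep\to u$ uniformly and $\nabla u^\ep\to\nabla u$ in $C([0,T];L^2)$, so
$F(u^\ep)\to F(u)$ as distributions. Thus $u$ solves \eqref{F}. The stated bound
follows from \eqref{unif} by weak lower semicontinuity.
\end{proof}

\section{Uniqueness}\label{S4}

At the $H^2$ level the gradient need not be bounded, and \eqref{core} is replaced
by the following estimate.

\begin{prop}\label{un}
Let $u,v\in\kk+H^2$ satisfy $\|u-\kk\|_{H^2},\|v-\kk\|_{H^2}\le M$, and let
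$q:=u-v$. Then for all $p\ge2$,
\begin{equation}\label{H1}
\Big|\int(F(u)-F(v))\cdot(q-\Delta q)\,dx\Big|\le C(M)\,p\,\|q\|_{H^1}^{2-2/p},
\end{equation}
where $C(M)$ does not depend on $p$.
\end{prop}

Before proving it, we deduce the uniqueness.

\begin{proof}[Proof of Theorem \ref{T1} (ii)]
Let $u,v$ be two solutions and $G:=\|u-v\|_{H^1}^2$. By \eqref{H1} we have
$|G'|\le CpG^{1-1/p}$, so $|\frac{d}{dt}(G+\delta)^{1/p}|\le C$ for every
$\delta>0$. If $G(t_0)=0$, it follows that $G(t)\le(C|t-t_0|)^p$. Letting
$p\to\infty$, we get $G(t)=0$ for $|t-t_0|<1/C$. Starting from $t_0=0$ and
iterating, we obtain $G=0$ on $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{un}]
We set
\begin{gather*}
P:=|\nabla u|+|\nabla v|,\qquad Q:=|\nabla^2u|+|\nabla^2v|+|\nabla v|^2,\\
W:=(1+P)|\nabla q|+(1+Q)|q| .
\end{gather*}
\textit{Step 1.} We show that the left side of \eqref{H1} is at most
$C\int W^2dx$. We have
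\[
F(u)-F(v)=-u\times\Delta q-X-b\,(u_j\rd_jq+q_j\rd_jv),\qquad X:=q\times\Delta v .
\]
The products $X\cdot q$ and $(u\times\Delta q)\cdot\Delta q$ vanish, and
$(u_j\rd_jq+q_j\rd_jv)\cdot q=O(W^2)$. Integration by parts gives
\begin{align*}
\int(u\times\Delta q)\cdot q\,dx&=-\int(\rd_ju\times\rd_jq)\cdot q\,dx,\\
\int u_j\rd_jq\cdot\Delta q\,dx
&=\int\Big(\tfrac12(\rd_ju_j)|\nabla q|^2-(\rd_iu_j)\,\rd_jq\cdot\rd_iq\Big)dx,\\
\int q_j\rd_jv\cdot\Delta q\,dx&=-\int\rd_i(q_j\rd_jv)\cdot\rd_iq\,dx,
\end{align*}
and each integrand on the right is $O(W^2)$.

Only $X\cdot\Delta q$ remains. As in Section \ref{S2}, we split it into normal
and tangential parts:
\[
X\cdot\Delta q=(u\cdot X)(u\cdot\Delta q)+(u\times X)\cdot(u\times\Delta q).
\]
From $u\cdot\Delta u=-|\nabla u|^2$, $v\cdot\Delta v=-|\nabla v|^2$ and
$u\cdot q=\frac12|q|^2$, we obtain
\begin{align*}
u\cdot\Delta q&=|\nabla v|^2-|\nabla u|^2-q\cdot\Delta v=O(W),\\
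u\times X&=(u\cdot\Delta v)\,q-(u\cdot q)\,\Delta v=-|\nabla v|^2q+O(Q|q|^2).
\end{align*}
Since $X=O(W)$ and $\Delta q=O(Q)$, it follows that
$X\cdot\Delta q=|\nabla v|^2(u\times q)\cdot\Delta q+O(W^2)$. Finally,
\[
\int|\nabla v|^2(u\times q)\cdot\Delta q\,dx
=-\int\big(\rd_j(|\nabla v|^2u)\times q\big)\cdot\rd_jq\,dx ,
\]
and the last integrand is $O(PQ|q||\nabla q|)=O(W^2)$. This integration by parts
is legitimate because $|\nabla v|^2u\times q\in L^2\cap W^{1,4/3}$ and
$\nabla q\in H^1\subset L^4$.

\textit{Step 2.} The Hausdorff-Young and H\"older inequalities give the
well-known bounds
\[
\|f\|_{L^{4p}}\le C\sqrt p\,\|f\|_{H^1},\qquad
\|f\|_{L^\infty}\le C\sqrt p\,\|f\|_{H^{1+1/p}}
\]
in $\R^2$. Hence, by H\"older's inequality and interpolation,
\begin{align*}
\|P\nabla q\|_{L^2}
&\le\|P\|_{L^{4p}}\|\nabla q\|_{L^2}^{1-1/p}\|\nabla q\|_{L^4}^{1/p}
\le C(M)\sqrt p\,\|q\|_{H^1}^{1-1/p},\\
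\|Qq\|_{L^2}
&\le C\sqrt p\,\|Q\|_{L^2}\|q\|_{H^1}^{1-1/p}\|q\|_{H^2}^{1/p}
\le C(M)\sqrt p\,\|q\|_{H^1}^{1-1/p}.
\end{align*}
Since also $\|q\|_{H^1}\le C(M)\|q\|_{H^1}^{1-1/p}$, we get
$\int W^2dx\le C(M)\,p\,\|q\|_{H^1}^{2-2/p}$.
\end{proof}

\section{Continuity}\label{S5}

It remains to prove Theorem \ref{T2}. Let $\Pi_N$ be the Fourier projection onto
$\{|\xi|>N\}$. The next proposition says that the existence time is controlled by
a lower norm, and that high frequencies stay uniformly small.

\begin{prop}\label{tail}
Let $2<r\le s$ and $M>0$. Let $\mathcal B$ be a compact subset of $\kk+H^s$ on
which $\|u_0-\kk\|_{H^r}\le M$, and let $T:=T(2M,r,s)$. Then for each
$u_0\in\mathcal B$, \eqref{LL} has a solution $u\in C([0,T];\kk+H^s)$, and
\begin{equation}\label{tight}
\lim_{N\to\infty}\ \sup_{u_0\in\mathcal B}\ \sup_{0\le t\le T}
\|\Pi_N(u(t)-\kk)\|_{H^s}=0 .
\end{equation}
\end{prop}

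\begin{proof}
We choose the parameters in \eqref{w}. First let $K=1$. As $R\uparrow\infty$, the
norm $\|u_0-\kk\|_1$ decreases to $\|u_0-\kk\|_{H^r}$. By Dini's theorem we can
fix $R$ such that $\|u_0-\kk\|_1\le\frac32M$ on $\mathcal B$. Now let $K\ge1$ be
arbitrary. As $L\uparrow\infty$, the norm $\|u_0-\kk\|_1$ decreases to its value
for $K=1$. By Dini's theorem again, there is $L=L(K)$ such that
$\|u_0-\kk\|_1\le2M$ on $\mathcal B$.

Proposition \ref{ex} now gives a solution on $[0,T]$ with $\|u(t)-\kk\|_1\le4M$.
By uniqueness, it does not depend on $K$. For $|\xi|\ge KL$ we have
$w(\xi)\ge\frac12KR^{r-s}\jb{\xi}^{s-1}$, and hence
\[
\|\Pi_{KL}(u(t)-\kk)\|_{H^s}\le8MR^{s-r}/K .
\]
Since $R$ is fixed and $K$ is arbitrary, \eqref{tight} follows. Finally,
$(1-\Pi_N)(u-\kk)$ belongs to $C([0,T];H^s)$ because $u-\kk\in C([0,T];H^{s-1})$.
By \eqref{tight} it converges to $u-\kk$ in $H^s$, uniformly in $t$. Thus
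$u\in C([0,T];\kk+H^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Apply Proposition \ref{tail} with $r=s$ and $\mathcal B=\{u_0\}$, and use
uniqueness.

(b) Otherwise there are $M>0$ and $t_n\uparrow T_{\max}$ such that
$\|u(t_n)-\kk\|_{H^r}\le M$, where $r:=\min\{s,2+\ep_0\}$. Proposition
\ref{tail} with $\mathcal B=\{u(t_n)\}$ continues $u$ in $C_t(\kk+H^s)$ up to the
time $t_n+T(2M,r,s)$. For large $n$ this exceeds $T_{\max}$, a contradiction.

(c) By Theorem \ref{T1} (i) and \eqref{k1} with $R=K=1$, we have
\[
\frac{d}{dt}\|u-v\|_{H^{s-1}}^2\le C(M,s)\|u-v\|_{H^{s-1}}^2
\]
on $[0,T_s(M)]$, and Gronwall's inequality applies.

(d) First let $\sigma=s$, and choose $M>\sup_{[0,T]}\|u(t)-\kk\|_{H^s}$. After
discarding finitely many terms, we may apply Proposition \ref{tail} with $r=s$ to
$\mathcal B=\{u_0\}\cup\{u_0^{(n)}\}_n$. On $[0,T_s(M)]$ we have
\[
\|u^{(n)}-u\|_{H^s}\le\jb{N}\|u^{(n)}-u\|_{H^{s-1}}
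+\|\Pi_N(u^{(n)}-\kk)\|_{H^s}+\|\Pi_N(u-\kk)\|_{H^s}.
\]
Let $n\to\infty$ using (c), and then $N\to\infty$ using \eqref{tight}. This gives
$u^{(n)}-u\to0$ in $C([0,T_s(M)];H^s)$. Finitely many such steps, all with the
same $M$, cover $[0,T]$.

If $\sigma<s$, choose $s'$ with $\max\{2,\sigma\}<s'<s$. By interpolation,
$u_0^{(n)}-u_0\to0$ in $H^{s'}$. By (b) and uniqueness, data in $\kk+H^s$ have
the same maximal existence time in $\kk+H^s$ as in $\kk+H^{s'}$. The claim thus
follows from the case already proved, with $s'$ in place of $s$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CWW} Chen, B., Wang, G., Wang, Y.: Existence of weak solutions and
regular solutions to the incompressible Schr\"odinger flow. Preprint,
arXiv:2604.07696 (2026)
\bibitem{C} Chihara, H.: Schr\"odinger flow into almost Hermitian manifolds.
Bull. Lond. Math. Soc. \textbf{45}, 37--51 (2013)
\bibitem{CCT} Christ, M., Colliander, J., Tao, T.: A priori bounds and weak
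solutions for the nonlinear Schr\"odinger equation in Sobolev spaces of negative
order. J. Funct. Anal. \textbf{254}, 368--395 (2008)
\bibitem{DR} Da Lio, F., Rivi\`ere, T.: Three-term commutator estimates and the
regularity of $1/2$-harmonic maps into spheres. Anal. PDE \textbf{4}, 149--190
(2011)
\bibitem{dLG} de Laire, A., Gravejat, P.: The Sine-Gordon regime of the
Landau-Lifshitz equation with a strong easy-plane anisotropy. Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{35}, 1885--1945 (2018)
\bibitem{DW} Ding, W., Wang, Y.: Local Schr\"odinger flow into K\"ahler
manifolds. Sci. China Ser. A \textbf{44}, 1446--1464 (2001)
\bibitem{ERS} Eyeson, E., Reyes Farina, S., Schikorra, A.: On uniqueness for
half-wave maps in dimension $d\ge3$. arXiv:2211.05652 (2022)
\bibitem{KP} Kato, T., Ponce, G.: Commutator estimates and the Euler and
Navier-Stokes equations. Comm. Pure Appl. Math. \textbf{41}, 891--907 (1988)
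\bibitem{K} Kim, J.: Local well-posedness of the two-dimensional incompressible
Schr\"odinger flow. Preprint, arXiv:2610.24933 (2026)
\bibitem{KT} Koch, H., Tzvetkov, N.: On the local well-posedness of the
Benjamin-Ono equation in $H^s(\R)$. Int. Math. Res. Not. \textbf{2003}(26),
1449--1464 (2003)
\bibitem{M} McGahagan, H.: An approximation scheme for Schr\"odinger maps. Comm.
Partial Differential Equations \textbf{32}, 375--400 (2007)
\bibitem{RS} Runst, T., Sickel, W.: Sobolev Spaces of Fractional Order, Nemytskij
Operators, and Nonlinear Partial Differential Equations. de Gruyter, Berlin
(1996)
\bibitem{Sh2} Shimizu, I.: On uniqueness for Schr\"odinger maps with low
regularity large data. Differential Integral Equations \textbf{33}, 207--222
(2020)
\bibitem{Sh} Shimizu, I.: Local well-posedness for the Landau-Lifshitz equation
with helicity term. arXiv:2012.01535 (2020)
\bibitem{SY} Song, C., Yu, J.: Generalized Landau-Lifshitz equation into $S^n$.
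arXiv:1009.2335 (2010)
\bibitem{SSB} Sulem, P.-L., Sulem, C., Bardos, C.: On the continuous limit for a
system of classical spins. Comm. Math. Phys. \textbf{107}, 431--454 (1986)
\bibitem{TZ} Tu, L., Zhou, Y.: Low-regularity Schr\"odinger map flow on
high-dimensional periodic domains. Preprint, arXiv:2606.12926 (2026)
\bibitem{Y} Yudovich, V.I.: Non-stationary flows of an ideal incompressible
fluid. Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3}, 1032--1066 (1963)
\end{thebibliography}

\end{document}
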